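\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Damped Wave Generators and Dirac-Type Operators]{Damped Wave Generators and Dirac-Type Operators: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gesztesy, Goldstein, Holden, and Teschl which identifies the generator of the abstract wave equation $\ddot u + R\dot u + A^*Au = 0$ with a perturbed supersymmetric Dirac-type operator, and of the accompanying assertions on closedness, self-adjointness, and contraction semigroups. One argument covers the damped and the undamped equation, whether or not $A^*A$ is boundedly invertible. It uses no resolvent formula and no operator pencil, and the original assumption on $R^*$ is not needed.

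We also give proofs, a few lines each, of the core theorem for the generator and of the equality of its spectrum (up to a factor $i$) with that of the associated quadratic pencil, including the point $0$.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

This note concerns the abstract damped wave equation
\begin{equation}
\ddot u(t) + R\dot u(t) + A^*Au(t) = 0, \quad t \geq 0,   \label{1.1}
\end{equation}
in a Hilbert space $\cH_1$. Here $A$ is a closed, densely defined, injective operator from $\cH_1$ to a second Hilbert space $\cH_2$, and $R$ is a closable operator in $\cH_1$ whose domain contains that of $A$. Formally, the pairs $(u \;\, \dot u)^\top$ and $(\dot u \;\, {-i}Au)^\top$ evolve under $G_{A,R}$ and $-i\,Q_{A,R}$, respectively, where
\begin{equation}
G_{A,R} = \begin{pmatrix} 0 & I \\ -A^*A & -R \end{pmatrix}, \qquad
Q_{A,R} = \begin{pmatrix} -i\,R & A^* \\ A & 0 \end{pmatrix}.   \label{1.2}
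\end{equation}

The principal result of Gesztesy, Goldstein, Holden, and Teschl \cite{GGHT12} says that $i\,G_{A,R}$, suitably realized in the energy space, is unitarily equivalent to the part of $Q_{A,R}$ orthogonal to its nullspace, and also to $Q_{|A|,R}$. Moreover, $G_{A,R}$ is closed, it is skew-adjoint if $R=0$, and it generates a contraction semigroup if $R$ is accretive. The result is spread over Theorems 2.8, 3.5, 4.4, 4.5, 5.6, and 5.7 of \cite{GGHT12}, according to whether damping is present and whether $0\in\sigma(A^*A)$. We prove all these cases at once.

Once the domains are identified, the equivalence itself is a one-line computation. The substantial point is the semigroup property when $0 \in \sigma(A^*A)$. In that case $Q_{|A|,R}$ has no bounded inverse, and the usual perturbation theorems do not apply, since the $A$-bound of $R$ may be arbitrarily large. The proof in \cite{GGHT12} inverts the pencil
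\begin{equation}
M(z) = |A|^2 - izR - z^2 I, \quad \dom(M(z)) = \dom\big(|A|^2\big), \; z \in \bbC,   \label{1.3}
\end{equation}
and assembles the resolvent of $Q_{|A|,R}$ from $M(z)^{-1}$. It assumes $\dom(R^*) \supseteq \dom(A)$ and uses Heinz's inequality and a generalized polar decomposition. Later treatments, such as \cite{AGRS26}, \cite{CST25}, and \cite{Ge24}, likewise eliminate one component, invert the remaining second-order operator by coercive forms or Fredholm theory, and then reconstruct the solution.

We avoid solving any equation. The second column of $I + i\,Q_{A,R}$ does not contain $R$, and its range is the orthogonal complement of the graph of $iA$. A vector orthogonal to the range of $I + i\,Q_{A,R}$ therefore lies on that graph, and a single test against the first column shows that it vanishes.

Section \ref{s2} contains this argument, and Section \ref{s3} proves the equivalence theorem. Section \ref{s4} treats two complements from \cite{GGHT12}, the core theorem for $G_{A,R}$ and the spectrum of $M(\cdot)$. Appendix \ref{sA} lists the textbook facts that we use. No result of \cite{GGHT12} is assumed. We do not revisit its explicit resolvent and semigroup formulas or its results on conservation and equipartition of energy.

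As for notation, scalar products are linear in the second argument, and $I$ is the identity in the space at hand. We write $\dom(T)$, $\ran(T)$, $\ker(T)$, $\sigma(T)$, and $\rho(T)$ for the domain, range, nullspace, spectrum, and resolvent set of $T$, and $P_{\cM}$ for the orthogonal projection onto $\cM$. Products of operators carry their natural domains, and operator identities include equality of domains. An operator $T$ is called accretive if $\Re\,(f,Tf) \geq 0$ for all $f\in\dom(T)$.

\section{Perturbed Supersymmetric Dirac-Type Operators} \label{s2}

Injectivity of $A$ plays no role in this section, so we begin with the following assumptions.

\begin{hypothesis} \label{h2.1}
Let $\cH_1$ and $\cH_2$ be complex Hilbert spaces. \\
$(i)$ The operator $A : \cH_1 \supseteq \dom(A) \to \cH_2$ is closed and densely defined. \\
$(ii)$ The operator $R$ in $\cH_1$ is closable, and $\dom(R) \supseteq \dom(A)$.
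\end{hypothesis}

We define $Q_{A,R}$ in $\cH_1\oplus\cH_2$ by
\begin{equation}
Q_{A,R}\begin{pmatrix} f \\ g \end{pmatrix} = \begin{pmatrix} -iRf + A^*g \\ Af \end{pmatrix},
\quad \dom(Q_{A,R}) = \dom(A)\oplus\dom(A^*).   \label{2.1}
\end{equation}

\begin{lemma} \label{l2.2}
Assume Hypothesis \ref{h2.1}. \\
$(i)$ $Q_{A,R}$ is densely defined and closed. \\
$(ii)$ If $R$ is accretive, then so is $i\,Q_{A,R}$, and $-i\,Q_{A,R}$ generates a contraction semigroup. \\
$(iii)$ $Q_{A,0}$ is self-adjoint.
\end{lemma}
\begin{proof}
$(i)$ The domain is dense because $\dom(A)$ and $\dom(A^*)$ are. Suppose that $(f_n \;\, g_n)^\top \to (f \;\, g)^\top$ and $Q_{A,R}(f_n \;\, g_n)^\top \to (a \;\, b)^\top$. Then $Af_n \to b$, so $f\in\dom(A)$ and $Af = b$. By \eqref{A.2}, $Rf_n\to Rf$. Hence $A^*g_n \to a + iRf$, so $g\in\dom(A^*)$ and $A^*g = a + iRf$.

$(ii)$ For $x = (f \;\, g)^\top \in \dom(Q_{A,R})$, the number $(f,A^*g) + (g,Af)$ is real, and thus
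\begin{equation}
\Re\,(x, i\,Q_{A,R}\,x) = \Re\,(f,Rf) \geq 0.   \label{2.2}
\end{equation}
By the Lumer--Phillips theorem it remains to show that $I + i\,Q_{A,R}$ has dense range. Let $(v \;\, w)^\top$ be orthogonal to this range, that is,
\begin{equation}
(v, f + Rf + iA^*g) + (w, g + iAf) = 0, \quad f\in\dom(A), \; g\in\dom(A^*).   \label{2.3}
\end{equation}
Taking $f=0$ gives $(v,A^*g) = (-iw,g)$ for all $g\in\dom(A^*)$. Since $A^{**}=A$, this means that $v\in\dom(A)$ and $w = iAv$. We may therefore take $f=v$ and $g=0$ in \eqref{2.3}, which gives
\begin{equation}
\|v\|^2 + (v,Rv) + \|w\|^2 = 0.   \label{2.4}
\end{equation}
The real part of \eqref{2.4} shows that $v=0$ and $w=0$.

$(iii)$ The closed operator $Q_{A,0}$ is symmetric, and $I \pm i\,Q_{A,0} = I + i\,Q_{\pm A,0}$ have dense range by the proof of $(ii)$.
\end{proof}

\begin{remark} \label{r2.3}
$(i)$ The statements in Lemma \ref{l2.2} are known. Item $(i)$ is an instance of the closedness criterion for off-diagonally dominant matrices in \cite[Corollary 2.2.11]{Tr08}, and $(iii)$ is classical (see \cite[Ch.\ 5]{Th92}). Item $(ii)$ is a special case of a theorem of Staffans and Weiss \cite{SW12}, who allow $R$ to take values in the dual of $\dom(A)$. The step $f=0$ in \eqref{2.3} is von Neumann's description of the orthogonal complement of a graph \cite{vN32}, and proving density of a range by orthogonality is a standard device. Our point is that these two elementary devices suffice. \\
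$(ii)$ The choice $f=v$, $g=0$ relies on $\dom(Q_{A,R})$ being a direct sum. The heavier methods of \cite{AGRS26}, \cite{CST25}, and \cite{Ge24} also reach singular dampings for which this fails. Such dampings lie outside the scope of \cite{GGHT12} and of this note.
\end{remark}

\section{Abstract Wave Equations With or Without Damping. \\ The Case $\ker(A)=\{0\}$} \label{s3}

We now pass to the energy space. The next hypothesis follows from each of Hypotheses 2.1, 3.1, 4.1, and 5.1 in \cite{GGHT12} (with $R=0$ in the first two).

\begin{hypothesis} \label{h3.1}
In addition to Hypothesis \ref{h2.1}, suppose that $\ker(A)=\{0\}$.
\end{hypothesis}

We use the objects introduced in \cite{GGHT12}. Let $\cH_A$ be the completion of $\dom(A)$ in the norm $\|Af\|_{\cH_2}$. (If $A^*A\geq\varepsilon I$ for some $\varepsilon>0$, completing adds nothing.) Let $J_A : \cH_1 \supseteq \dom(A) \to \cH_A$ be the inclusion map, which has dense range. The isometry $J_Af \mapsto Af$ extends by continuity to a unitary operator
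\begin{equation}
\wti A : \cH_A \to \cK_A = \ol{\ran(A)} = \ker(A^*)^\perp, \qquad \wti A J_A = A.   \label{3.1}
\end{equation}
Since $(h, J_Af)_{\cH_A} = \big(\wti A h, Af\big)_{\cH_2}$ for all $h\in\cH_A$ and $f\in\dom(A)$, the definition of the adjoint yields
\begin{equation}
J_A^* = A^*\wti A.   \label{3.2}
\end{equation}
The generator in the energy space $\cH_A\oplus\cH_1$ is
\begin{equation}
G_{A,R} = \begin{pmatrix} 0 & J_A \\ -J_A^* & -R \end{pmatrix}, \quad
\dom(G_{A,R}) = \dom(J_A^*)\oplus\dom(A).   \label{3.3}
\end{equation}
By \eqref{3.1}, the map
\begin{equation}
U_{\wti A} : \cH_A\oplus\cH_1 \to \cH_1\oplus\cK_A, \quad
U_{\wti A}\begin{pmatrix} h \\ f \end{pmatrix} = \begin{pmatrix} f \\ -i\wti A h \end{pmatrix},   \label{3.4}
\end{equation}
is unitary.

\begin{theorem} \label{t3.2}
Assume Hypothesis \ref{h3.1}. \\
$(i)$ One has $\ker(Q_{A,R}) = \{0\}\oplus\ker(A^*)$. With respect to the decomposition of $\cH_1\oplus\cH_2$ into $\cH_1\oplus\cK_A$ and this nullspace,
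\begin{equation}
Q_{A,R} = Q_{A,R}\big(I \oplus [I - P_{\ker(A^*)}]\big)
= \big(U_{\wti A}\, i\,G_{A,R}\, U_{\wti A}^{-1}\big) \oplus 0.   \label{3.5}
\end{equation}
$(ii)$ One has $G_{|A|,R} = G_{A,R}$, and in $\cH_1\oplus\cH_1$,
\begin{equation}
Q_{|A|,R} = U_{\wti{|A|}}\, i\,G_{A,R}\, U_{\wti{|A|}}^{-1}.   \label{3.6}
\end{equation}
$(iii)$ $G_{A,R}$ is densely defined and closed. If $R$ is accretive, then so is $-G_{A,R}$, and $G_{A,R}$ generates a contraction semigroup in $\cH_A\oplus\cH_1$. \\
$(iv)$ $i\,G_{A,0}$ is self-adjoint, so $G_{A,0}$ generates a unitary group. In addition, $G_{A,0}$ and $-G_{A,0}$ are unitarily equivalent.
\end{theorem}
\begin{proof}
$(i)$ By \eqref{3.2}, $U_{\wti A}(h \;\, f)^\top$ belongs to $\dom(Q_{A,R})$ if and only if $(h \;\, f)^\top$ belongs to $\dom(G_{A,R})$. For such vectors, \eqref{3.1} and \eqref{3.2} give
\begin{equation}
Q_{A,R}\,U_{\wti A}\begin{pmatrix} h \\ f \end{pmatrix}
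= \begin{pmatrix} -iRf - iJ_A^*h \\ \wti A J_A f \end{pmatrix}
= U_{\wti A}\, i\,G_{A,R}\begin{pmatrix} h \\ f \end{pmatrix}.   \label{3.7}
\end{equation}
The orthogonal complement of $\ran\big(U_{\wti A}\big)$ is $\{0\}\oplus\ker(A^*)$. By \eqref{2.1} and $\ker(A)=\{0\}$, this is exactly $\ker(Q_{A,R})$. Hence \eqref{3.5} holds.

$(ii)$ By \eqref{A.1}, the pair $|A|$, $R$ satisfies Hypothesis \ref{h3.1} with $\cH_2=\cH_1$, and $\cH_{|A|}=\cH_A$, $J_{|A|}=J_A$. Thus $G_{|A|,R}=G_{A,R}$. Since $\ker(|A|^*) = \ker(|A|)=\{0\}$, \eqref{3.6} is \eqref{3.5} for $|A|$.

$(iii)$, $(iv)$ Apply Lemma \ref{l2.2} to $|A|$ and use \eqref{3.6}. The group property follows from Stone's theorem. Finally, conjugation by $I\oplus(-I)$ turns $G_{A,0}$ into $-G_{A,0}$.
\end{proof}

\begin{remark} \label{r3.3}
$(i)$ For $R=0$, \eqref{3.5} contains Theorems 2.8 and 3.5 of \cite{GGHT12}, because the projection in \eqref{3.5} equals $I - P_{\ker(Q_{A,0})}$. For general $R$ it contains Theorems 4.5 and 5.7 there. Items $(ii)$ and $(iii)$ give Theorems 4.4 and 5.6, the latter without the assumption $\dom(R^*)\supseteq\dom(A)$. Theorem 5.6 also asserts that $i\lambda\in\rho(M(\cdot))$ for some $\lambda>0$ if $R$ is accretive. This is included in Theorem \ref{t4.2} below. \\
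$(ii)$ The identity \eqref{3.2} and the computation \eqref{3.7} are those of \cite{GGHT12}, where \eqref{3.2} is derived separately in Lemmas 2.7 and 3.4. As recorded there, the link between wave generators and Dirac-type operators goes back to \cite{KL78} and \cite{GS79} (see also \cite[Subsect.\ 5.5.3]{Th92}), and \eqref{3.6} for strictly positive $A^*A$ is due to Huang \cite[Proposition 3.1]{Hu97}.
\end{remark}

\section{The Domain of the Generator and the Quadratic Pencil} \label{s4}

We first relate \eqref{3.3} to the formal matrix in \eqref{1.2}. Let $A_0$ be the restriction of $\wti A$ to $\ran(J_A)$, so that $\ol{A_0}=\wti A$. By \eqref{3.1} and \eqref{3.2},
\begin{equation}
J_A^*J_A = A^*A,   \label{4.1}
\end{equation}
and $A^*A_0$ is the restriction of $J_A^*$ to $J_A\dom(A^*A)$.

\begin{theorem} \label{t4.1}
Assume Hypothesis \ref{h3.1}. Then $J_A\dom(A^*A)$ is a core for $J_A^*$, that is, $\ol{A^*A_0} = A^*\ol{A_0}$. Consequently, $J_A\dom(A^*A)\oplus\dom(A)$ is a core for $G_{A,R}$.
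\end{theorem}
\begin{proof}
Let $h\in\dom(J_A^*)$ be orthogonal to $J_A\dom(A^*A)$ in the graph scalar product of $J_A^*$. By \eqref{4.1}, for all $f\in\dom(A^*A)$,
\begin{equation}
0 = (h,J_Af)_{\cH_A} + (J_A^*h, A^*Af)_{\cH_1} = \big(J_A^*h, (I + A^*A)f\big)_{\cH_1}.
\end{equation}
Since $I+A^*A$ is onto, $J_A^*h=0$. Since $J_A$ has dense range, $h=0$. For the last assertion, approximate the first component in the graph norm of $J_A^*$ and keep the second one fixed.
\end{proof}

Next, let $\rho(M(\cdot))$ be the set of $z\in\bbC$ for which the operator $M(z)$ in \eqref{1.3} has a bounded inverse defined on all of $\cH_1$, and let $\sigma(M(\cdot))$ be its complement.

\begin{theorem} \label{t4.2}
Assume Hypothesis \ref{h3.1}. Then
\begin{equation}
\sigma(i\,G_{A,R}) = \sigma(Q_{|A|,R}) = \sigma(M(\cdot)).   \label{4.3}
\end{equation}
If $R$ is accretive, then $i\lambda\in\rho(M(\cdot))$ for every $\lambda>0$.
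\end{theorem}
\begin{proof}
Write $Q = Q_{|A|,R}$. The first equality follows from \eqref{3.6}.

Let $z\neq0$ and $a\in\cH_1$. By \eqref{2.1}, $(f \;\, g)^\top \in \dom(Q)$ solves $(Q - zI)(f \;\, g)^\top = (a \;\, 0)^\top$ if and only if
\begin{equation}
f\in\dom\big(|A|^2\big), \quad g = z^{-1}|A|f, \quad M(z)f = za.   \label{4.4}
\end{equation}
Hence $Q-zI$ is injective if and only if $M(z)$ is, and $\ran(Q-zI)$ contains $\cH_1\oplus\{0\}$ if and only if $M(z)$ is onto. This inclusion already makes $Q-zI$ onto, because the second component of $(Q-zI)(f \;\, iz^{-1}f)^\top$ is $(|A|-iI)f$, which runs through all of $\cH_1$. So $Q-zI$ is bijective if and only if $M(z)$ is. In that case $(Q-zI)^{-1}$ is bounded since $Q$ is closed, and then $M(z)^{-1}$ is bounded by \eqref{4.4}.

For $z=0$, both $Q$ and $M(0)=|A|^2$ are closed and injective. Each is onto if and only if $|A|$ is; for $Q$ this follows from its triangular form. This proves \eqref{4.3}.

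If $R$ is accretive, Lemma \ref{l2.2}\,$(ii)$ gives $\lambda\in\rho(-i\,Q)$, that is, $i\lambda\in\rho(Q)$, for all $\lambda>0$.
\end{proof}

\begin{remark} \label{r4.3}
$(i)$ The first assertion of Theorem \ref{t4.1} is \cite[Theorem 3.8]{GGHT12}, which rests there on Lemmas 3.6, 3.7, and B.1. The proof above adapts the classical argument that $\dom(T^*T)$ is a core for $T$ (cf.\ \cite[Theorem V.3.24]{Ka80}). \\
$(ii)$ The elimination \eqref{4.4} is the usual Schur complement step; see \cite{Ge24} and \cite{Tr08} for general theories. For $0\in\sigma(A^*A)$, \cite[Theorem 5.3]{GGHT12} gives $\sigma(Q_{|A|,R})\cup\{0\}=\sigma(M(\cdot))$, and \cite[Remark 5.4\,$(i)$]{GGHT12} leaves undecided whether $0\in\sigma(Q_{|A|,R})$. By \eqref{4.3} this is always so, for every admissible $R$.
\end{remark}

\appendix
\section{Standard Facts} \label{sA}

Besides basic facts about closed and self-adjoint operators, we have used the following. Let $A$ and $R$ be as in Hypothesis \ref{h2.1}.

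$(a)$ The adjoint $A^*$ is closed and densely defined, $A^{**}=A$, and $\ol{\ran(A)}=\ker(A^*)^\perp$. The operator $A^*A$ is self-adjoint and nonnegative, so $I+A^*A$ is onto. Its square root $|A|$ satisfies
\begin{equation}
\dom(|A|)=\dom(A), \qquad \||A|f\|_{\cH_1} = \|Af\|_{\cH_2}, \quad f\in\dom(A).   \label{A.1}
\end{equation}
See \cite[Sects.\ III.5.5, V.3.7, VI.2.7]{Ka80}.

$(b)$ The operator $R$ is closable and everywhere defined on the Banach space $\dom(A)$ with its graph norm. By the closed graph theorem (cf.\ \cite[Remark IV.1.5]{Ka80}), there is $C>0$ such that
\begin{equation}
\|Rf\|_{\cH_1} \leq C\big(\|f\|_{\cH_1} + \|Af\|_{\cH_2}\big), \quad f\in\dom(A).   \label{A.2}
\end{equation}

$(c)$ The Lumer--Phillips theorem (\cite{LP61}, \cite[Theorem II.3.15]{EN00}): If $T$ is closed, densely defined, and accretive in a Hilbert space, and $\ran(I+T)$ is dense, then $-T$ generates a strongly continuous contraction semigroup. In particular, $(0,\infty)\subset\rho(-T)$.

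$(d)$ A closed symmetric operator $S$ is self-adjoint if both $\ran(I+iS)$ and $\ran(I-iS)$ are dense. By Stone's theorem, $-iS$ then generates a strongly continuous unitary group.

\end{document}
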